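\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\D}{\mathscr D}
\newcommand{\kk}{\mathrm k}
\newcommand{\bG}{\mathbf G}
\newcommand{\bC}{\mathbf C}
\newcommand{\step}[2]{\par\medskip\noindent$(#1)$ {\it #2}\par\smallskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title{The reduction theorem for relatively maximal subgroups\\ of locally finite groups}
\author{Claude}
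\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a class of finite groups closed under subgroups, quotients and extensions. Guo, Revin and Vdovin proved that factoring out a finite group $A$ always preserves the number of conjugacy classes of $\X$-maximal subgroups if and only if the $\X$-maximal subgroups of $A$ are conjugate, and they determined these groups. We extend both the equivalence and the classification to all locally finite groups of cardinality less than $2^{\aleph_0}$ and to all periodic linear groups. The classification fails in cardinality $2^{\aleph_0}$. We also extend the later theorem of Guo and Revin on a single pair $N\trianglelefteq G$ to all locally finite groups $G$ with fewer than $2^{\aleph_0}$ $\X$-maximal subgroups. This bound is sharp as well.
\end{abstract}

\section{Introduction}

\subsection{Reduction theorems and locally finite groups}

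Throughout, $\X$ is a {\it complete} class in the sense of Wielandt~\cite{Wie4}: a nonempty class of finite groups closed under subgroups, quotients and extensions. We write $\pi=\pi(\X)$ for the set of primes dividing the orders of its members. All finite solvable $\pi$-groups belong to~$\X$.

Apart from algebraic groups and full automorphism groups, {\it all groups are locally finite}. An {\it $\X$-group} is a group whose finite subgroups lie in~$\X$. By Zorn's lemma, each $\X$-subgroup of a group $G$ lies in a maximal one. These are the {\it $\X$-maximal} subgroups, and $\kk_\X(G)$ is the number of their conjugacy classes. We write $G\in\D_\X$ if $\kk_\X(G)=1$. When the class consists of all finite $\tau$-groups for a set $\tau$ of primes, we write~$\D_\tau$.

\begin{Def}
The {\it $\X$-Reduktionssatz holds for a group $A$} if $\kk_\X(G)=\kk_\X(G/A)$ whenever $A$ is a normal subgroup of finite index in~$G$. It {\it holds for a pair} $(G,N)$, where $N\trianglelefteq G$, if $H\mapsto HN/N$ induces a bijection between the conjugacy classes of $\X$-maximal subgroups of $G$ and those of~$G/N$.
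\end{Def}

Completing a program of Wielandt, Guo, Revin and Vdovin \cite[Theorem~1]{GRV} showed that the $\X$-Reduktionssatz holds for a finite group $A$ exactly when $A\in\D_\X$. This happens exactly when each composition factor of $A$ satisfies one of the arithmetic Conditions I--VII of \cite[Appendix]{GRV}. Guo and Revin~\cite{GR} then proved, for finite $G$, that $\kk_\X(G)=\kk_\X(G/N)$ if and only if $N\in\D_\X$. Our aim is to remove finiteness from both results.

By a {\it simple linear group} we mean a finite nonabelian simple group or a simple group of Lie type over an infinite locally finite field. In the second case we fix a presentation $S=\bigcup S_i$, where $S_1<S_2<\cdots$ are simple groups of the same type over finite subfields.

\begin{Def}
A simple linear group $S$ is {\it admissible} if either $S$ is finite and $S\in\D_\X$, or $S$ is infinite and, for every finite $\tau\subseteq\pi$, we have $S_i\in\D_\tau$ for almost all~$i$.
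\end{Def}

Thus admissibility is decided by Conditions I--VII. The proofs will show that it does not depend on the choice of the~$S_i$.

\begin{Def}
A normal subgroup $V$ of $G$ is {\it tame} in $G$ if every $\X$-subgroup $Q$ of $G$ has a finite subgroup $Q_0$ with $C_V(Q_0)=C_V(Q)$.
\end{Def}

\begin{Theo}\label{T1} {\rm (mod CFSG)}
Let $A$ be a locally finite group which is linear or has cardinality less than $2^{\aleph_0}$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] the $\X$-Reduktionssatz holds for $A$;
\item[$(ii)$] $A\in\D_\X$;
\item[$(iii)$] $A$ has a normal series $1=A_0\le\dots\le A_n=A$ in which each factor $A_{j+1}/A_j$ is an $\X$-group, a $\pi'$-group, or a finite direct power of an admissible simple group, and in the last two cases is tame in $A/A_j$.
\end{itemize}
\end{Theo}

\begin{Theo}\label{T2} {\rm (mod CFSG)}
Let $G$ be a locally finite group with fewer than $2^{\aleph_0}$ $\X$-maximal subgroups, and let $N\trianglelefteq G$. The following statements are equivalent:
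\begin{itemize}
\item[$(i)$] the $\X$-Reduktionssatz holds for $(G,N)$;
\item[$(ii)$] $N\in\D_\X$;
\item[$(iii)$] $N$ has a finite subnormal series whose factors are $\X$-groups, $\pi'$-groups or admissible simple groups.
\end{itemize}
If $\kk_\X(G)$ is finite, they are also equivalent to the equality $\kk_\X(G)=\kk_\X(G/N)$.
\end{Theo}

For finite groups these are the main theorems of \cite{GRV} and~\cite{GR}. The results of \cite{GRV} are used in our proofs.

\begin{Cor}\label{C1} {\rm (mod CFSG)}
Let $|G|<2^{\aleph_0}$ and $N\trianglelefteq G$. If $G\in\D_\X$, then $N\in\D_\X$ and $G/N\in\D_\X$. The converse holds when $|G:N|$ is finite.
\end{Cor}

\begin{Cor}\label{C2} {\rm (mod CFSG)}
A simple locally finite group of cardinality less than $2^{\aleph_0}$ belongs to $\D_\X$ if and only if it is an $\X$-group, a $\pi'$-group, or an admissible simple linear group.
\end{Cor}

\subsection{The strategy and sparse groups}

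\begin{Def}
A group is {\it sparse} if every nonempty set $\mathcal Y$ of its finite $\X$-subgroups has a member $F$ such that the members of $\mathcal Y$ containing $F$ generate an $\X$-group.
\end{Def}

The groups in Theorem~\ref{T2} are sparse (Lemma~\ref{sparse}), and so are their subgroups. An infinite group need not have a series along which one can argue by induction. Our first task is to produce one.

\begin{Theo}\label{T3} {\rm (mod CFSG)}
A sparse group has a finite subnormal series whose factors are $\X$-groups, $\pi'$-groups or simple linear groups.
\end{Theo}

The word ``sparse'' and the chain condition behind tameness come from Hartley~\cite{Har}, who studied groups with an ascending series of $\pi$- and $\pi'$-factors. For $p$-subgroups, sparseness was related to conjugacy by Asar~\cite{Asar}, and Kegel~\cite{Keg} obtained a structure theory of the above kind for $p\ge5$. Theorem~\ref{T3} rests on a bound for finite groups, Proposition~\ref{bound}, in the tradition of Dade~\cite{Dade} and Rae~\cite{Rae}.

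Section~4 shows that the factors listed in Theorem~\ref{T1}$(iii)$ can be factored out. Section~5 shows that no other simple factor can. There we adapt the Frattini argument of~\cite{GR} and the use of commuting subgroups $\SL_2(q)$ in~\cite{GRV}.

\subsection{Remarks and open problems}

\noindent$1^\circ$ The cardinality bound in Theorem~\ref{T1} and Corollary~\ref{C1} is best possible. Let $\X$ be the class of $2$-groups and let $A$ be the Cartesian product of countably many copies of $\Alt_5$. Then $A$ is locally finite of cardinality $2^{\aleph_0}$. Its maximal $2$-subgroups are the products of Sylow subgroups of the factors, so $A\in\D_\X$. But $(iii)$ fails, because $A$ maps onto $\Alt_5^n$ for all~$n$. Moreover, the restricted direct product is a countable normal subgroup with $2^{\aleph_0}$ maximal $2$-subgroups, so it is not in~$\D_\X$.

\medskip\noindent$2^\circ$ For the same $\X$, let $G$ be the restricted direct product of countably many copies of $\Sym_3$. Then $G'$ and $G/G'$ lie in $\D_\X$, while $\kk_\X(G)=2^{\aleph_0}$. So the bound in Theorem~\ref{T2} is sharp, and neither the finite index in Definition~1 nor tameness in Theorem~\ref{T1} can be omitted.

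\medskip\noindent$3^\circ$ A $\D_\X$-group need not be a union of a chain of finite $\D_\X$-groups. Let $p$ be odd, let $\X$ be the class of $\{2,p\}'$-groups, and let $S=\PSL_2(\overline{\mathbb F}_p)$. Each finite $\tau\subseteq\pi$ lies in $\pi(q-1)$ once $\mathbb F_q$ contains a suitable finite field, so $S$ is admissible. However, if $q>9$ is not prime, then both $q-1$ and $q+1$ have odd prime divisors and $\PSL_2(q)$ has no $\pi$-Hall subgroup.

\medskip\noindent$4^\circ$ The example in $1^\circ$ does not separate $(i)$ from $(ii)$ in Theorem~\ref{T1}. We do not know whether $(ii)$ implies $(i)$ for nonlinear groups of cardinality at least~$2^{\aleph_0}$.

\section{Preliminaries}

\subsection{Notation}

For $\tau\subseteq\pi$, let $\X_\tau$ be the complete class of $\tau$-groups in~$\X$. If $G$ acts on $\Delta$, then $G^\Delta$ is the induced group. A finite group is {\it semisimple} if it is a direct product of nonabelian simple groups. For $\sigma\subseteq\pi$, a {\it $\sigma$-series} is a finite subnormal series whose factors are $\X$-groups, $\sigma'$-groups or simple linear groups. Having a $\sigma$-series is inherited by normal subgroups, quotients and extensions. Every solvable-by-finite group has one.

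\subsection{Known properties of finite $\D_\X$-groups and Hall subgroups}

We use freely Wielandt's theorem~\cite{Wie} that a finite group with a nilpotent $\tau$-Hall subgroup lies in~$\D_\tau$.

\begin{Lemma}\label{fin} {\rm\cite[Theorems 1, 2 and Lemma 2.28]{GRV}}
Let $\Y$ be a complete class and $\tau=\pi(\Y)$.
\begin{itemize}
\item[\rm(a)] A finite group lies in $\D_\Y$ if and only if its composition factors do.
\item[\rm(b)] A finite simple group $T\notin\Y$ lies in $\D_\Y$ if and only if $T\in\D_\tau$ and $T$ is not a $\tau$-group. In this case its $\tau$-subgroups are solvable, and $T\in\D_\rho$ for all $\rho\subseteq\tau$.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{hall}
Let $D\ne1$ be a $\tau$-Hall subgroup of a finite simple group $T$ of Lie type over $\mathbb F_q$ of characteristic $p\notin\tau$.
\begin{itemize}
\item[\rm(a)] If $\{2,3\}\nsubseteq\tau$ and $r=\min(\tau\cap\pi(T))$, then $D$ has a normal abelian $r$-complement, unless $T={}^2G_2(q)$ and $\tau\cap\pi(T)=\{2,7\}$.
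\item[\rm(b)] If $2,3\in\tau$, then either $|D|$ is bounded in terms of the rank of $T$, or $D$ is an extension of an abelian group by a subgroup of the Weyl group of the ambient algebraic group.
\end{itemize}
\end{Lemma}

Part (a) is \cite[Theorem 1]{VR} together with \cite[Lemma 2.26]{GRV}. Part (b) is read off from the lists of~\cite{RV}, reproduced in \cite[Lemmas 2.17, 2.18 and 2.20--2.23]{GRV}. Each entry there either normalizes a maximal torus, or prescribes $|D|$, or has $\tau\cap\pi(T)\subseteq\pi(q^2-1)$ with $(q^2-1)_\tau\le120$.

The next lemma is the counting argument of~\cite{GR}.

\begin{Lemma}\label{fixedclass}
Let a finite group $\Gamma$ act on a finite simple group $T$, and let $\tau\subseteq\pi$. Suppose that the set $\Xi$ of conjugacy classes of $\tau$-Hall subgroups of $T$ belonging to $\X$ is nonempty. If a Sylow $r$-subgroup of $\Gamma$ fixes a point of $\Xi$ for each $r\in\tau\cap\{2,3\}$, then $\Gamma$ fixes a point of~$\Xi$.
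\end{Lemma}

\begin{proof}
Let $h$ be the number of classes of all $\tau$-Hall subgroups. By \cite[Theorem 1.1]{RV}, $h\in\{1,2,3,4,9\}$; moreover $h=1$ if $2\notin\tau$, and $h\le2$ if $3\notin\tau$. An action on at most four points without fixed points has only orbits of even size, or a single orbit of size~$3$. This settles the case $h\le4$.

By the lists of~\cite{RV}, the value $9$ occurs only for $T=\PSp_{2n}(q)$. Here the Hall subgroups come from $\SL_2(q)\wr\Sym_n$. A class is given by choosing one of three classes of Hall subgroups of $\SL_2(q)$ on each of the two orbits of a Hall subgroup of $\Sym_n$; see \cite[Lemmas 2.17 and 2.21]{GRV}. Choosing the class of dihedral type on both orbits gives an $\Aut(T)$-invariant class. Its nonabelian composition factors occur in every $\tau$-Hall subgroup, so it belongs to~$\Xi$.
\end{proof}

\subsection{Periodic linear groups}\label{linear}

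We need the following facts about a periodic linear group~$G$.
\begin{itemize}
\item There are normal subgroups $R\le L$ with $R$ solvable, $L/R$ a direct product of finitely many simple linear groups, and $G/L$ finite \cite{BK,But}. So $G$ has a $\sigma$-series for every $\sigma\subseteq\pi$.
\item For each prime $r$, the maximal $r$-subgroups of $G$ are conjugate. The quotient of $G$ by its largest unipotent normal subgroup is countable. If $G$ is locally solvable, it is solvable. Zariski closed subsets, in particular centralizers, satisfy the minimal condition. See \cite[Chapters 3, 5 and 9]{Weh}.
\end{itemize}

Let $S=\bigcup S_i$ be an infinite simple linear group. Its group $\Phi$ of field automorphisms is procyclic, so periodic subgroups of $\Phi$ have finite Sylow subgroups. The subgroup $S\rtimes\Phi$ has finite index in $\Aut(S)$, and each automorphism normalizes almost all $S_i$; see \cite[Theorems 30 and 36]{St}. For a finite set $\tau$, only finitely many $S_i$ are $\tau$-groups, by Zsigmondy's theorem. For the standard theory of groups of Lie type we refer to~\cite{GLS}.

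\begin{Lemma}\label{descent}
Let $S=\bigcup S_i$ have characteristic $p$, and let $\tau$ be a finite set of primes with $2,3\in\tau$ and $p\notin\tau$. Suppose that $|S_i|_\tau$ is bounded. Then, for almost all $i$, any two $\tau$-subgroups of $S_i$ that are conjugate in $S$ are conjugate in~$S_i$.
\end{Lemma}

\begin{proof}
Write $S_i$ as the image of $\bG^{\varphi_i}$ in $\bG/Z(\bG)$, where $\bG$ is a simply connected simple algebraic group over $\overline{\mathbb F}_p$ and $\varphi_i$ is a Steinberg endomorphism. Take $i$ so large that $|\bG^{\varphi_j}|_\tau$ is constant for $j\ge i$, and put $\varphi=\varphi_i$. Let $B$ and $B^g$ be $\tau$-subgroups of $S_i$, where $g\in\bG^{\varphi_j}$ and $\varphi_j=\varphi^n$. If a prime $r\ne p$ divides both $n$ and $|S_i|$, the order formula gives $|\bG^{\varphi^n}|_r>|\bG^\varphi|_r$. Hence $n$ is coprime to $6|B|$.

Let $\bC$ be the preimage in $\bG$ of the centralizer of $B$ in $\bG/Z(\bG)$. We claim that $|\bC:\bC^\circ|$ is coprime to~$n$. Let $s$ be a prime dividing $n$ and let $y\in\bC$ be an $s$-element. By coprimality $B$ centralizes~$y$. We show that $y\in C_\bG(B)^\circ$.

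If $s=p$, then by the Borel--Tits theorem $y$ lies in the unipotent radical of a $B$-invariant parabolic subgroup. The fixed points of the $p'$-group $B$ on this radical form a connected group.

If $s\ne p$, then $y$ is central in the connected reductive group $\mathbf M=C_\bG(y)$. Cover $\mathbf M$ by the direct product of $Z(\mathbf M)^\circ$ and simply connected simple groups. By coprimality $y$ lifts to a $B$-fixed central $s$-element, and we may treat the torus and each $B$-orbit of simple factors separately. In the torus, the component of $y$ lies in the connected image of the norm map $t\mapsto\prod_{b\in B}t^b$. For an orbit of simple factors, it suffices to consider one factor and its stabilizer~$B_1$. As $s\ge5$, the component of $y$ is trivial unless the factor is some $\SL_d$ and $B_1$ induces inner automorphisms on it. In that case the fixed point group is
$$\textstyle\{(g_k)\in\prod_k\GL_{m_k}\mid \prod_k(\det g_k)^{d_k}=1\},$$
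where the $d_k$ are degrees of irreducible projective representations of~$B_1$. Its number of components divides $\gcd(d_k)$, which divides $|B_1|$ and is prime to~$s$. The claim follows.

The element $c=g\varphi(g)^{-1}$ lies in $\bC$, is fixed by $\varphi^n$, and satisfies $c\varphi(c)\cdots\varphi^{n-1}(c)=1$. Apply the Schur--Zassenhaus theorem to the $\varphi^n$-fixed part of $\bC/\bC^\circ$, and then the Lang--Steinberg theorem to $\bC^\circ$. We obtain $a\in\bC$ with $c=a\varphi(a)^{-1}$. Then $a^{-1}g\in\bG^\varphi$ and $B^{a^{-1}g}=B^g$.
\end{proof}

\subsection{Elements with many fixed points}

In this subsection groups are finite and $\sigma\subseteq\pi$ is fixed. Consider the groups $M$ with a normal series $1\le M_1\le M_2\le M$ in which $M_1\in\X$, $M_2/M_1$ is a $\sigma'$-group and $M/M_2$ is semisimple. The {\it length} $\ell(G)$ is the least length of a normal series of $G$ with factors of this kind. Nilpotent groups have length at most~$1$. The groups of length at most $n$ form a product of formations closed under normal subgroups. Hence, for normal subgroups $N,N_1,N_2$,
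\begin{gather*}
\max\{\ell(N),\ell(G/N)\}\le\ell(G)\le\ell(N)+\ell(G/N),\\
\ell(G/(N_1\cap N_2))=\max\{\ell(G/N_1),\ell(G/N_2)\}.
\end{gather*}
We use these relations without comment. We also use the Schreier property: outer automorphism groups of simple groups are solvable of bounded derived length.

\begin{Lemma}\label{small}
In each of the following cases $\ell(G)$ is bounded in terms of $m$ alone.
\begin{itemize}
\item[\rm(a)] $G$ is a permutation group generated by elements moving at most $m$ points.
\item[\rm(b)] $G\le\GL(U)$, for an elementary abelian group $U$, is generated by elements $g$ with $|[U,g]|\le m$.
\item[\rm(c)] $G=\langle x^P\rangle$, where $P$ is a primitive group on $\Omega$ and $x\in P$ fixes at least $|\Omega|/m$ points.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By Jordan's theorem \cite[Theorem 3.3D]{DM}, a primitive group with a nontrivial element of bounded support has bounded degree or contains the alternating group. So it has bounded length. We may therefore assume that $G$ is transitive and imprimitive. Let $K$ be the kernel of its action on a system of minimal blocks. The generators move at most $m/2$ blocks, so $\ell(G/K)$ is bounded by induction. If $K$ is not central, it contains a nontrivial commutator moving at most $2m$ points. Then the primitive group induced on a block has bounded length, and so has~$K$.

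(b) Passing to composition factors of $U$, we may assume that $G$ is irreducible. Let $K$ be the kernel of its action on a system of imprimitivity with the largest number of summands. By (a), $\ell(G/K)$ is bounded. If $K$ is not central, it contains $g\ne1$ with $|[U,g]|\le m^2$. So it suffices to bound $\ell(P)$ in terms of $k$ when $P\le\GL(W)$ is irreducible and primitive and contains $g\ne1$ with $|[W,g]|\le k$. We may assume $|W|>k^4$.

Every normal subgroup of $P$ is homogeneous on~$W$. Let $Z$ be a maximal abelian normal subgroup, let $C=C_P(Z)$, and let $R$ be the Fitting subgroup of~$C$. Then $Z(R)=Z$. Also $R'\le Z$, since otherwise the last noncentral term of the lower central series of $R$ would be abelian, contrary to the choice of~$Z$. Nontrivial elements of $Z$ have no nonzero fixed vectors. Hence no element of the form $g$, $[g,a]$ or $[g,a,b]$ lies in $Z\setminus\{1\}$. It follows in turn that $g\in C\setminus Z$, that $[g,R,R]=1$, and that $[g,R]=1$.

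As $C_C(F^*(C))=Z$, the element $g$ does not centralize the layer of~$C$. So some component $E$ of $C$ contains a nontrivial element $y=[g,a,b]$. Let $E_1$ be the product of $R$ and the other components. Then $E_1$ centralizes $y$, and it is homogeneous on $W$ because $F^*(C)=EE_1$ is. Therefore $E_1$ acts faithfully on $[W,y]$, which has order at most~$k^4$. Thus $|R|$, $|P:C|$ and the number of components are bounded, and the Schreier property bounds~$\ell(P)$.

(c) Let $x$ fix $\alpha$, and let $N$ be a minimal normal subgroup of~$P$. If $N$ is abelian, then $|[N,x]|\le m$ and (b) applies to $GN/N$. Now let $N=T_1\times\dots\times T_k$ with nonabelian simple factors. Since $C_P(N)$ is semisimple or trivial, the kernel of $P$ on the set of factors has bounded length. By (a), it suffices to bound the number $t$ of factors moved by~$x$.

Choose $n=(n_a)\in N$ uniformly at random. Then $x$ fixes $\alpha^n$ if and only if $w=nxn^{-1}x^{-1}\in N_\alpha$. Here $w_a=n_a\phi_a(n_{a'})^{-1}$, where the $\phi_a$ are isomorphisms and the permutation $a\mapsto a'$ moves $t$ indices. The group $P_\alpha$ is transitive on the factors. So either all projections of $N_\alpha$ are proper, or $N_\alpha$ is a product of full diagonal subgroups, each involving at least two factors. For each $a\ne a'$ we name an event $\mathcal E_a$ that is necessary for $w\in N_\alpha$.

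In the first case, $\mathcal E_a$ says that $w_a$ lies in the projection of $N_\alpha$. It has probability at most~$1/2$. In the second case, let $a\mapsto b$ permute the factors of each diagonal cyclically. Then $\mathcal E_a$ is an equation $w_a=\psi_a(w_b)$, with $\psi_a$ an isomorphism. Unless $b=a'$ and $b'=a$, some variable occurs in it exactly once, and its probability is $1/|T_a|$. Otherwise, for fixed $n_b$, its solutions $n_a$ (if any) form a translate of the set of elements inverted by an automorphism of~$T_a$. In a nonabelian group such a set has density at most~$3/4$.

Each event involves at most four variables, and each variable occurs in at most four events. So at least $t/13$ of the events are mutually independent, and $1/m\le(3/4)^{t/13}$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\subsection{Two bounds for finite groups}

Let $\sigma\subseteq\pi$, and let a finite $\pi$-group $F$ act on a finite group~$M$. We call $(F,M)$ {\it rigid} if
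\begin{itemize}
\item either $(|F|,|M|)=1$, or $\sigma=\{p\}$ and $F$ is a $p$-group; and
\item for each $p\in\sigma$, the $F$-invariant $p$-subgroups of $M$ generate an $\X$-group.
\end{itemize}
By the first condition, $F$-invariant subgroups have $F$-invariant Sylow $p$-subgroups for $p\in\sigma$. Hence rigidity passes to $F$-invariant sections. It is preserved when the kernel of the action is factored out of~$F$. Finally, if $M$ is a direct product whose factors are permuted by $F$, and $D$ is one of them, then $(N_F(D),D)$ is rigid.

\begin{Prop}\label{bound}
If $(F,M)$ is rigid, then $\ell(M)$ is bounded in terms of~$|F|$.
\end{Prop}

\begin{proof}
We use induction on $m=|F|$; ``bounded'' means bounded in terms of~$m$. If $m=1$, then $M$ is an extension of an $\X$-group by a $\sigma'$-group. Let $m>1$, and let $b$ be a bound for all operator groups of smaller order.

\step{i}{If $(F,T)$ is rigid and $1\ne x\in F$, then $\ell(T/[T,x])\le c$, where $c=2^m(b+2)$.}

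Let $\mathcal N=\{[T,y]\mid y\in F\}$. For normal subgroups $B\le A$ and $N$ of $T$, the section $(A\cap NB)/B$ is covered by $N$, and $A/(A\cap NB)$ is avoided by~$N$. One of the two has at least half the length of $A/B$. Splitting successively by all members of $\mathcal N$, we find normal subgroups $[T,x]\le B\le A$ such that
$$\ell(A/B)\ge2^{-m}\ell(T/[T,x])$$
and each member of $\mathcal N$ covers or avoids $A/B$. We may assume $A\ne B$.

Let $\mathcal J$ be the set of covering members. Let $A^*$ be their intersection ($A^*=T$ if there are none), let $B^*$ be the product of the other members, and put $D=A^*B^*/B^*$. The subgroup $B^*$ centralizes $A/B$. Taking the iterated commutator of the groups $A\cap N$ with $N\in\mathcal J$, we see that $A^*\cap A$ covers $\gamma_m(A/B)$. Hence the group induced by $D$ on $A/B$ has length at least $\ell(A/B)-2$, and so does~$D$.

Let $F_1$ be the stabilizer of $\mathcal J$ in~$F$. The element $x$ normalizes $A$ and $B$, so $x\in F_1$. It centralizes $D$, since $[T,x]\le B^*$. If $f\notin F_1$, then $\mathcal J^f\nsubseteq\mathcal J$, whence $(A^*)^f\le B^*$. Let $f$ run over a right transversal of $F_1$ in~$F$. The natural map from $\prod_f(A^*)^f$ to the direct product of the groups $T/(B^*)^f$ then has image the direct product of the groups~$D^f$. This direct product is thus an $F$-invariant section of~$T$. Consequently $(F_1/C_{F_1}(D),D)$ is rigid, and $\ell(D)\le b$.

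\step{ii}{There is a bounded $n_1$ with the following property. If $(F,T)$ is rigid, $T\rtimes F$ acts on a finite set $\Delta$, and $\ell(T^\Delta)>n_1$, then $F$ has a regular orbit on~$\Delta$.}

We may assume that the action is transitive. Take a maximal chain of invariant partitions $\Sigma_0=\{\Delta\},\Sigma_1,\dots$, ending with the partition into points. Let $T_i$ be the kernel of $T$ on~$\Sigma_i$. For $i<j$ and $B\in\Sigma_i$, the group induced by $T_i$ on the $\Sigma_j$-blocks in $B$ has length $\ell(T_i/T_j)$, by transitivity. It suffices to find a block with trivial stabilizer in~$F$. Let $h$ be the bound from Lemma~\ref{small}(c).

Suppose that $\ell(T_i/T_{i+1})>c+h$ for some~$i$. The stabilizer of $B\in\Sigma_i$ induces a primitive group $P$ on the set $\Omega$ of $\Sigma_{i+1}$-blocks in~$B$. Let $1\ne x\in F$ fix~$B$. By $(i)$, the group $[T_i,x]^\Omega$ has length greater than~$h$. It is subnormal in the normal closure of the image of $x$ in $P$, so $x$ fixes fewer than $|\Omega|/m$ members of~$\Omega$. Hence some member has trivial stabilizer in~$F$.

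Otherwise, put $n_1=m(2c+h)$. We can choose $0=i_0<\dots<i_m$ with $c<\ell(T_{i_{k-1}}/T_{i_k})\le2c+h$ for all~$k$. By $(i)$, no nontrivial element of $F$ fixes all the $\Sigma_{i_k}$-blocks inside a $\Sigma_{i_{k-1}}$-block. So we can choose nested blocks whose stabilizers in $F$ decrease strictly until they become trivial. This proves~$(ii)$.

\medskip
Assume now that $\ell(M)$ is sufficiently large in terms of~$m$. Call a group {\it long} if its length is at least $\ell(M)$ minus a bounded quantity. A group is {\it long on} a set or a group if it induces a long group there. Chief factors below are those of $M\rtimes F$ inside~$M$.

The intersection of the centralizers in $M$ of all chief factors not in $\X$ has a normal $s$-complement for every $s\notin\pi$, and its nonabelian composition factors lie in~$\X$. So its length is at most~$1$. Hence $M$ is long on some chief factor $V\notin\X$. Passing to a quotient, we assume that $V$ is minimal normal in $M\rtimes F$. Put $C=C_M(V)$ if $V$ is abelian. Otherwise let $C$ be the kernel of $M$ on the set $\Delta$ of simple factors of~$V$. In both cases $M/C$ is long.

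\step{iii}{For some $p\in\sigma$ there is an $F$-invariant $p$-subgroup $R$ such that $M_1=N_M(R)$ is long on $\overline R=R/(R\cap C)$. Moreover, $[C_V(F),R]$ is an $\X$-group.}

In $M/C$, the intersection of the centralizers of the chief factors that are not $\sigma'$-groups has a normal $p$-complement for all $p\in\sigma$. So its length is at most~$2$. Hence $M$ is long on a chief factor $N/N_0$ with $N_0\ge C$, of order divisible by some $p\in\sigma$. Let $R$ be an $F$-invariant Sylow $p$-subgroup of $N$, so that $M=NM_1$. Both $N$ and $C_{M_1}(\overline R)$ centralize $N/N_0$ if it is abelian, and normalize its simple factors otherwise. Therefore $M_1/C_{M_1}(\overline R)$ is long. The subgroups $R^v$ with $v\in C_V(F)$ are $F$-invariant, which gives the last assertion.

\step{iv}{$V$ is abelian.}

Suppose not. Then $\overline R$ is faithful on $\Delta$, so $M_1F$ has an orbit $\Delta_1$ such that $M_1$ is long on $R^{\Delta_1}$. In particular $M_1$ is long on $\Delta_1$, and the $R$-orbits on $\Delta_1$ have a common size $e>1$.

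There is a regular $F$-orbit $\Theta\subseteq\Delta_1$ that is not $R$-invariant. If $e>m$, any regular orbit given by $(ii)$ will do. If $e\le m$, then $M_1$ is long on the set of $R$-orbits. By $(ii)$ one of these has trivial stabilizer in $F$, and we take the $F$-orbit of any of its points.

Choose $T\in\Theta$ and $y\in R$ with $T^y\notin\Theta$. The fixed points of $F$ in the product of the members of $\Theta$ form a full diagonal subgroup~$D$. Then $\langle v^{-1}v^y\mid v\in D\rangle$ projects onto $T^y\notin\X$, contrary to~$(iii)$.

\step{v}{$V$ is not abelian.}

Otherwise $V$ is an $s$-group with $s\notin\pi$, and $(iii)$ shows that $R$ centralizes $C_V(F)$. Let $R_0$ be a critical subgroup of $\overline R$ \cite[Theorem 5.3.11]{Gor} and put $Z=Z(R_0)$. Then $R_0/Z$ is elementary abelian and $M_1$ is long on~$R_0$. The $M_1F$-module $W=[V,R_0]\otimes\overline{\mathbb F}_s$ is faithful for $R_0$, and $C_W(F)=0$.

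Write $W=\bigoplus_{\lambda\in\Lambda}W_\lambda$, the sum of the weight spaces of~$Z$. As $C_W(F)=0$, there is no regular $F$-orbit on~$\Lambda$. The kernel of $M_1$ on $\Lambda$ is $T=C_{M_1}(Z)$, so $\ell(M_1/T)\le n_1$ by~$(ii)$. Thus $T$ is long on $R_0$, and therefore on $R_0/Z$. The subgroups $Z_\lambda=\{a\in R_0\mid\lambda([a,R_0])=1\}$ are $T$-invariant and intersect in~$Z$. So $T$ is long on $B=R_0/Z_\lambda$ for some~$\lambda$. By $(i)$ and Lemma~\ref{small}(b), we have $|[B,x]|\ge m^2$ for each $x\ne1$ in the stabilizer~$F_\lambda$.

The order of $R_0\rtimes F_\lambda$ is prime to $s$, so its Brauer character $\chi$ on $W_\lambda$ is an ordinary character. We claim that $|\chi(x)|\le\chi(1)/m$ for $1\ne x\in F_\lambda$. An irreducible constituent $\theta$ of $\chi$ on $R_0\langle x\rangle$ either vanishes at $x$ or is irreducible on~$R_0$. In the second case $\theta(1)^2=|B|$, and coset representatives for $B$ give a basis of the full matrix algebra. Conjugation by $x$ permutes this basis up to roots of unity. So $|\theta(x)|^2\le|C_B(x)|\le\theta(1)^2/m^2$, as claimed.

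It follows that $\sum_{x\in F_\lambda}\chi(x)\ne0$. Hence $F_\lambda$ fixes a nonzero vector of~$W_\lambda$. The sum of its $F$-orbit is a nonzero element of $C_W(F)$, a contradiction.

\medskip
Steps $(iv)$ and $(v)$ contradict each other, so $\ell(M)$ is bounded.
\end{proof}

Let $a(M)$ be the largest degree of an alternating section of a finite group~$M$.

\begin{Lemma}\label{rank}
Suppose that $\X$ is not the class of all finite groups, $\sigma=\{p\}$, $F$ is a $p$-group, and $(F,M)$ is rigid. Then $a(M)$ is bounded in terms of $\X$, $p$ and~$|F|$.
\end{Lemma}

\begin{proof}
A simple section of $M$ is a section of a composition factor. By the closure properties of rigidity, we may assume that $M$ is nonabelian simple and that $F$ acts faithfully. If $F=1$, then $M$ is an $\X$-group or a $p'$-group, and $\X$ contains only finitely many alternating groups.

Otherwise take $z\in Z(F)$ of order~$p$. The pair $(F/\langle z\rangle,C_M(z))$ is rigid, so $a(C_M(z))$ is bounded by induction. If $a(M)$ is large, then $M$ is alternating of large degree or classical of large dimension. In these groups the centralizer of an automorphism of fixed prime order involves an alternating or classical group whose degree or dimension tends to infinity with that of $M$; see the list of centralizers in \cite[Chapter 3]{BG}. So $a(M)$ is bounded.
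\end{proof}

\subsection{Passing to locally finite groups}

\begin{Lemma}\label{sparse}
A group with fewer than $2^{\aleph_0}$ $\X$-maximal subgroups is sparse.
\end{Lemma}

\begin{proof}
Suppose that $\mathcal Y$ violates the definition. Each member has finitely many overgroups in $\mathcal Y$ that generate a group outside $\X$, so we may take $\mathcal Y$ countable. Put $U=\langle\mathcal Y\rangle$. If the $\X$-maximal subgroups of $U$ could be listed as $H_1,H_2,\dots$, we could choose $F_1\le F_2\le\cdots$ in $\mathcal Y$ with $F_n\nleq H_n$. Their union would lie in no~$H_n$. So $U$ has uncountably many $\X$-maximal subgroups.

Call a finite subgroup {\it thick} if it lies in uncountably many of them. All but countably many of them have only thick finite subgroups. Using two such, we see that every thick subgroup has two thick overgroups generating a group outside~$\X$. The branches of the resulting binary tree give $2^{\aleph_0}$ $\X$-subgroups, no two of which lie in a common one.
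\end{proof}

\begin{Lemma}\label{char}
A group with a $\sigma$-series has a finite characteristic series whose factors are $\X$-groups, $\sigma'$-groups, or finite direct powers of simple linear groups. The simple groups can be taken among the factors of the given series that are neither $\X$-groups nor $\sigma'$-groups.
\end{Lemma}

\begin{proof}
A subnormal $\X$-subgroup lies in the largest normal $\X$-subgroup, and likewise for $\sigma'$-subgroups. The simple subnormal subgroups of neither kind commute pairwise. By the Schreier refinement theorem they are finite in number and occur in the given series. So the first term of that series lies in one of three characteristic subgroups with series of the required form. Factor it out and use induction.
\end{proof}

A group is {\it residually $d$-linear} if its representations of degree $d$, over arbitrary fields, separate its elements.

\begin{Lemma}\label{compact}
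Suppose that every subgroup $N$ of $G$ has a finite subgroup $E_N$ such that $N/\langle E_N^N\rangle$ has a $\sigma$-series. Then every residually $d$-linear section $U/U_0$ of $G$ has a $\sigma$-series.
\end{Lemma}

\begin{proof}
Let $\mathcal N$ be the set of kernels of the representations of $U$ of degree $d$ that are trivial on~$U_0$. Ultraproducts of such representations are again of this kind. So $\mathcal N$ is closed in the product space $\{0,1\}^U$, and is compact. The open sets $\{N'\mid E_N\le N'\}$, $N\in\mathcal N$, cover it. Choose a finite subcover, given by $N_1,\dots,N_k$, and let $K_j$ be the normal closure of $E_{N_j}$ in~$U$. Each member of $\mathcal N$ contains some $K_j$, so $\bigcap K_j\le U_0$. The groups $U/N_j$ and $N_j/K_j$ have $\sigma$-series. Hence so do $U/K_j$, $U/\bigcap K_j$ and $U/U_0$.
\end{proof}

\subsection{End of the proof}

Let $G$ be sparse. We may assume that $\pi\ne\varnothing$ and that $\X$ is not the class of all finite groups. For $p\in\pi$, apply sparseness to the set of finite $p$-subgroups. We get a $p$-subgroup $F$ such that $(F,L)$ is rigid, with $\sigma=\{p\}$, for every finite $L\ge F$. By Lemma~\ref{rank} and the classification, there is $d$ such that every finite simple section of $G$ has a faithful representation of degree~$d$.

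\step{i}{Let $M$ be a section of $G$ with a local system of finite subgroups of bounded length with respect to~$\sigma$. Then $M$ has a finite normal series whose factors are $\X$-groups, $\sigma'$-groups or residually $d$-linear groups.}

In each member $L$ of the system choose a normal series $(L_j)$ with a fixed number of terms, so that the type of $L_{j+1}/L_j$ ($\X$, $\sigma'$ or semisimple) depends only on~$j$. Take an ultrafilter on the system containing all the sets $\{L\mid g\in L\}$. Let $M_j$ consist of the elements lying in $L_j$ for almost all~$L$. Then $(M_j)$ is a normal series, and each finite subgroup of $M_{j+1}/M_j$ embeds in some $L_{j+1}/L_j$. This deals with the first two types. In the semisimple case, let $g\in M_{j+1}\setminus M_j$. For almost all $L$, some representation of $L_{j+1}/L_j$ of degree $d$ is nontrivial on~$g$. Their ultraproduct gives such a representation of $M_{j+1}/M_j$.

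\step{ii}{For every finite $\tau\subseteq\pi$, every section of $G$ has a $\tau$-series.}

Let $p\in\pi$. Each $N\le G$ has a finite $p$-subgroup $E$ whose finite $p$-overgroups in $N$ generate an $\X$-group. By Sylow's theorem, each finite $p$-subgroup of $N/\langle E^N\rangle$ is the image of such an overgroup. So this quotient is an extension of an $\X$-group by a $p'$-group. Now Proposition~\ref{bound}, $(i)$ and Lemma~\ref{compact} show that $G$ has a $\{p\}$-series. The same holds for its subgroups, which are sparse, and hence for all its sections. Refining the $p'$-factors by the other primes of $\tau$ in turn gives~$(ii)$.

\medskip
Let $F$ be a finite $\X$-group and $\tau=\pi(F)$. A group on which $F$ acts has {\it property} (U) if its finite $F$-invariant $\X$-subgroups generate an $\X$-group. This property passes to $F$-invariant subgroups and to quotients by $F$-invariant normal $\X$-subgroups.

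It also passes to the quotient by an $F$-invariant normal $\tau'$-subgroup~$N$. Indeed, given a finite $F$-invariant $\X$-subgroup of the quotient, take a finite $F$-invariant subgroup $L$ of least order mapping onto it. The group $L\cap N$ has $F$-invariant Sylow subgroups, so it is nilpotent by the Frattini argument. Its $\pi'$-part has an $F$-invariant complement in $L$ by the Schur--Zassenhaus theorem in $L\rtimes F$, and is therefore trivial. Thus $L\in\X$.

\step{iii}{If $M$ has {\rm(U)} and a $\tau$-series, then $M$ has a finite $F$-invariant subnormal series each factor of which has a $\pi$-series or is a $\tau'$-group with~{\rm(U)}.}

Use induction on the length of an $F$-invariant normal series with factors as in Lemma~\ref{char}. Let $N$ be its first term. If $N$ is an $\X$-group or a $\tau'$-group, apply induction to $M/N$. Otherwise $N$ is a power of a simple linear group, so $\Out(N)$ is abelian-by-finite and $M/C_M(N)$ has a $\pi$-series. The group $C_M(N)$ has (U) and embeds in $M/N$ as a normal subgroup, so induction applies to it.

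\step{iv}{$G$ has a $\pi$-series.}

Let $N\le G$. Applying sparseness to all finite $\X$-subgroups of $N$, we find one, $F$, for whose action by conjugation $N$ has~(U). By $(ii)$, $N$ has a series as in~$(iii)$. If $V$ is a factor that is a $\tau'$-group with (U), then $V/[V,F]$ has (U) with trivial action. So $V/[V,F]$ is an extension of an $\X$-group by a $\pi'$-group. It follows that $N/\langle F^N\rangle$ has a $\pi$-series. Thus the hypothesis of Lemma~\ref{compact} holds for $\sigma=\pi$.

Now take $N=G$ and such a factor~$V$. For each finite $F$-invariant $L\le V$, the pair $(F,L)$ is rigid with $\sigma=\pi$. By Proposition~\ref{bound}, $(i)$ and Lemma~\ref{compact}, $V$ has a $\pi$-series. This proves $(iv)$ and Theorem~\ref{T3}.\qed

\section{Reducing subgroups}

Call $N\trianglelefteq G$ {\it reducing} if, for every $\X$-subgroup $K/N$ of $G/N$, the $\X$-maximal subgroups of $K$ are conjugate in $K$ and supplement~$N$. In this case $N\in\D_\X$. Taking $K/N$ to be $\X$-maximal, we also see that the $\X$-Reduktionssatz holds for $(G,N)$. It follows that if $V\le N$ is reducing in $G$ and $N/V$ is reducing in $G/V$, then $N$ is reducing in~$G$. Normal $\X$-subgroups are reducing.

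If $G$ is sparse and $N$ is reducing, then $G/N$ is sparse. Indeed, given a set $\mathcal Y$ in $G/N$, apply sparseness to the finite $\X$-subgroups of $G$ with image in $\mathcal Y$, and let $F$ be the resulting subgroup. Each member of $\mathcal Y$ containing $FN/N$ lifts to a finite $\X$-subgroup containing~$F$.

\begin{Lemma}\label{red}
Let $V\trianglelefteq G$ be a $\pi'$-group or a finite direct power $S^k$ of an admissible simple group.
\begin{itemize}
\item[\rm(a)] If $V$ is tame in $G$, then $V$ is reducing.
\item[\rm(b)] If $G$ is sparse, then $V$ is tame in $G$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $K/V$ be an $\X$-subgroup of $G/V$.

{\it Case 1: $V$ is a $\pi'$-group} (cf.~\cite{Har}). The Schur--Zassenhaus theorem gives the following: if finite $\X$-subgroups $Y,Y'$ contain $Q$ and $YV=Y'V$, then $Y'=Y^v$ for some $v\in C_V(Q)$.

Let $H$ be $\X$-maximal in $K$, and choose a finite $Q\le H$ with $C_V(Q)=C_V(H)$. By the above, every complement to $V$ in $K$ containing $Q$ contains all finite subgroups of $H$, and so equals~$H$. Such a complement exists. Indeed, by tameness there is a finite $\X$-subgroup $Q_1\ge Q$ of $K$ with $C_V(Q_1)$ minimal. Each finite subgroup of $K/V$ containing $Q_1V/V$ then lifts to exactly one $\X$-subgroup containing $Q_1$, and the union of these lifts is a complement.

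Thus every $\X$-maximal subgroup of $K$ is a complement. Each contains a conjugate of $Q$, and so is conjugate to~$H$.

{\it Case 2: $V=S^k$.} The subgroup $C_K(V)$ is an $\X$-group. Put $\overline K=K/C_K(V)\le\Aut(V)$. If $|\overline K:V|$ is infinite, then $\Phi_1=\overline K\cap\Phi^k$ is an infinite $\X$-group. On some factor it induces an infinite group of field automorphisms, whose centralizer is smaller than that of any finite subgroup. The preimage of $\Phi_1$ in $K$ then contradicts tameness. So $|\overline K:V|$ is finite, and we replace $K$ by $\overline K$.

Now $K$ is a countable linear group. A finite supplement to $V$ of least order is an $\X$-group, so it remains to show that $K\in\D_\X$. If $S$ is finite, this is Lemma~\ref{fin}(a). Let $S$ be infinite.

Let $Q,Q'$ be finite $\X$-subgroups of $K$, and put $L=\langle Q,Q'\rangle$ and $\tau=\pi\cap\pi(L)$. For large $i$, the group $L$ normalizes $V_i=S_i^k$ and $L\cap V\le V_i$. Then $LV_i\in\D_{\X_\tau}$ by Lemma~\ref{fin}, so $Q$ and a conjugate of $Q'$ lie in a finite $\X$-subgroup. Since $K$ is countable, some $\X$-maximal subgroup $H$ therefore contains a conjugate of every finite $\X$-subgroup. Let $M$ be the Zariski closure of $H$ in~$K$.

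Let $H'$ be any $\X$-subgroup of~$K$. For finite $Q\le H'$, the sets $\{g\in K\mid Q^g\le M\}$ are nonempty and closed. By the minimal condition they have a common element, so $H'$ is conjugate into~$M$. It suffices to prove $M\in\D_\X$.

By Lemma~\ref{fin}(b), $H\cap V$ is locally solvable, hence solvable. So the identity component $M^\circ$ is solvable, and it has a closed unipotent subgroup $U\trianglelefteq M$ with $M^\circ/U$ abelian. Also $M=M^\circ H$. Put $M_1/U=O_{\pi'}(M^\circ/U)$, so that $M/M_1$ is an $\X$-group. The group $U$ is an $\X$-group or a $\pi'$-group. Centralizers in $M$ are closed, and so are preimages of centralizers in $M/U$. Hence $U$ is tame in $M$ and $M_1/U$ is tame in $M/U$. By Case~1, $M_1$ is reducing in $M$, and $M\in\D_\X$.

(b) Let $Q$ be the union of a chain $Q_1\le Q_2\le\cdots$ of finite $\X$-subgroups of a sparse group. Apply sparseness to the set of all conjugates of the~$Q_n$. For some $n$, the conjugates of $Q$ by elements centralizing $Q_n$ generate an $\X$-group. In particular,
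\begin{equation}\label{comm}
[C_V(Q_n),Q]\text{ is an $\X$-group for some }n.
\end{equation}
If $V$ is a $\pi'$-group, this gives $C_V(Q_n)=C_V(Q)$, and tameness follows.

Let $V=S^k$ with $S$ infinite. Given an $\X$-subgroup $Y$ of $G$, put $K=YV$ and $\overline K=K/C_K(V)$. The group $\overline K$ is sparse. If $|\overline K:V|$ is finite, then $\overline K$ is linear and the minimal condition on centralizers applies to~$Y$. Otherwise $\overline K\cap\Phi^k$ has a countable $\{2,3\}'$-subgroup $Q$, which is an $\X$-group, inducing an infinite group on some factor~$S$. Each finite subgroup of $Q$ centralizes an infinite simple subfield subgroup of $S$ on which $Q$ acts nontrivially. By \eqref{comm}, one of these subfield subgroups is an $\X$-group. But the $\pi$-subgroups of $S$ are locally solvable, a contradiction.
\end{proof}

\begin{Lemma}\label{lift}
If $G$ is sparse and $N\trianglelefteq G$, then $G/N$ is sparse, and every $\X$-subgroup of $G/N$ is the image of an $\X$-subgroup of~$G$.
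\end{Lemma}

\begin{proof}
Both assertions hold when $N$ is reducing. By Lemma~\ref{red} they hold when $N$ is an $\X$-group or a $\pi'$-group, and hence when $N$ is solvable. By Theorem~\ref{T3}, Lemma~\ref{char} and induction, it remains to treat a finite power $N$ of a simple linear group. It suffices to find $G_1\le G$ with $G=NG_1$ and $N\cap G_1$ solvable. If $N$ is finite, choose a supplement with $|N\cap G_1|$ minimal; then $N\cap G_1$ is nilpotent by the Frattini argument. If $N$ is infinite of characteristic $p$, take the normalizer of a maximal $p$-subgroup of~$N$. It meets $N$ in a Borel subgroup.
\end{proof}

\section{Simple factors}

\begin{Prop}\label{simple}
Let $G$ be sparse. Let $V$ be a minimal normal subgroup of $G$ that is a finite direct power of a simple linear group $S$, where $S$ is neither an $\X$-group nor a $\pi'$-group. If the $\X$-Reduktionssatz holds for $(G,V)$, then $S$ is admissible.
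\end{Prop}

We identify $S$ with a factor of $V$ and argue in steps.

\subsection{General remarks}

\step{i}{Let $B$ be an $\X$-subgroup of $S$ whose $S$-class is $N_G(S)$-invariant. Then every $\X$-maximal subgroup of $G$, and every $\X$-maximal subgroup of $S$, contains an $S$-conjugate of~$B$.}

Let $B^*$ be the product of the conjugates of $B$ under a right transversal of $N_G(S)$ in~$G$. Then $G=VN_G(B^*)$. Let $H$ be $\X$-maximal in~$G$. By Lemma~\ref{lift}, $N_G(B^*)$ has an $\X$-subgroup $Q$ with $QV=HV$. Let $H'\ge QB^*$ be $\X$-maximal. The Reduktionssatz gives $H'V=HV$, and then shows that $H'$ is conjugate to~$H$. So $H$ contains a $V$-conjugate of~$B^*$. Finally, each $\X$-maximal subgroup of $S$ has the form $H\cap S$.

\step{ii}{If $S$ is finite, then $S\in\D_\X$.}

Applying $(i)$ to Sylow subgroups, we see that $H\cap S$ is a $\pi$-Hall subgroup of $S$ for each $\X$-maximal $H\le G$. For $r\in\pi$, every $r$-subgroup of $N_G(S)$ lies in some $H$ and normalizes $H\cap S$. By Lemma~\ref{fixedclass}, some class of $\pi$-Hall subgroups belonging to $\X$ is $N_G(S)$-invariant. Now apply $(i)$ to this class.

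\medskip
From now on $S=\bigcup S_i$ is infinite, over a field $\mathbb K=\bigcup\mathbb F_{q_i}$ of characteristic~$p$. By Lemma~\ref{fin}(b), it suffices to prove that
\begin{equation}\label{goal}
\text{for each sufficiently large finite $\tau\subseteq\pi$, we have $S_i\in\D_{\X_\tau}$ for almost all $i$.}
\end{equation}

\step{iii}{Let $H$ be $\X$-maximal in $G$ or in $S$, and let $r\in\pi$. Then $H$ contains a maximal $r$-subgroup of $S$, and a Sylow $r$-subgroup of $S_i$ for almost all~$i$.}

The first claim follows from $(i)$ and the conjugacy of maximal $r$-subgroups. So $H$ contains $(\bigcup P_i)^g$ for some $g\in S$, where the $P_i$ are nested Sylow $r$-subgroups of the~$S_i$. For almost all $i$ we have $g\in S_i$.

\subsection{Groups of Lie type of characteristic $p\in\pi$}

Let $UT$ be the standard Borel subgroup of $S$, with $U$ unipotent and $T$ a Cartan subgroup. Let $P_J$ denote the standard parabolic subgroups. Let $H$ be $\X$-maximal in~$S$. By $(iii)$ we may assume $U\le H$. By Tits' lemma \cite[Theorem 2.6.7]{GLS}, applied repeatedly to Levi factors, for large $i$ the group $H\cap S_i$ lies between $O^{p'}(P)$ and $P$ for a standard parabolic subgroup $P$ of~$S_i$. The types of these subgroups increase with $i$, so they stabilize. Thus $O^{p'}(P_J)\le H\le P_J$ for some $J=J(H)$. As $S$ is not an $\X$-group, $P_J\ne S$. In particular, every $\X$-subgroup of $S$ lies in a proper parabolic subgroup.

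\step{iv}{Every $\X$-subgroup of $S$ lies in a Borel subgroup.}

Suppose that some $J(H)$ is nonempty. Then, for all large $i$, the class $\X$ contains a simple Levi factor of $S_i$ of rank one. So $2\in\pi$ and $\pi(q_i-1)\subseteq\pi$.

First let $S$ be untwisted, simply laced and not of type~$A_2$. Then $\SL_2(\mathbb K)$ is an $\X$-group. Let $I$ be an orbit of the diagram symmetries on the nodes. The class of $O^{p'}(P_I)$ is $\Aut(S)$-invariant, and this group is an $\X$-group if no two nodes of $I$ are adjacent. In that case $I\subseteq J(H)$ for all $H$, by~$(i)$. The only remaining orbit is $I=\{t,t+1\}$ in type $A_{2t}$, $t\ge2$. If $H$ contains the $\X$-group $O^{p'}(P_{\{t\}})$, then $J(H)$ contains $t-1$ and~$t$. So $\SL_3(\mathbb K)$ is an $\X$-group, and $(i)$ applies to this orbit too. Hence $P_{J(H)}=S$, a contradiction.

In the other cases the relative Weyl group has an element $w$ of prime order in $\pi$ with no nonzero fixed vector. We take $w=-1$, except in type $A_2$, where $3\in\pi$ and we take $w$ of order~$3$. Lift $w$ to a $\pi$-element $n\in N_S(T)$ and put $T_0=O_\pi(T)$. Then $T_0\langle n\rangle$ is an $\X$-group. Since $\pi(q_i-1)\subseteq\pi$ for large $i$, we have $C_U(T_0)=1$. By the Bruhat decomposition, the parabolic subgroups containing $T_0$ are therefore the Weyl group conjugates of the~$P_J$. No proper one is normalized by $n$, a contradiction.

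\step{v}{If $p\in\pi$, then \eqref{goal} holds.}

Let $p\in\tau$ and $\rho=\tau\setminus\{p\}$. By $(iii)$ and $(iv)$, $O=O_\rho(T\cap S_i)$ is an abelian $\rho$-Hall subgroup of $S_i$ for almost all~$i$. Let $Y$ be an $\X_\tau$-subgroup of~$S_i$. By $(iv)$, $Y=O_p(Y)Y_0$ with $Y_0$ a $\rho$-group. By the Borel--Tits theorem, after conjugation in $S_i$ there is a standard parabolic subgroup $P$ of $S_i$ (possibly $S_i$) with $Y\le P$ and $O_p(Y)\le O_p(P)$. By Wielandt's theorem $Y_0$ is $P$-conjugate into~$O$. So $Y$ is conjugate into the $\X_\tau$-group $(U\cap S_i)O$.

\subsection{Groups of Lie type of characteristic $p\notin\pi$}

By Jordan's theorem on linear groups, there is $j$ such that each finite $p'$-subgroup of $S$ has an abelian normal subgroup of index at most~$j$. We consider only finite sets $\tau\subseteq\pi$ containing all primes of $\pi$ up to $\max\{j,3\}$. Then finite $\X$-subgroups of $S$ are $\tau$-separable, and so lie in~$\D_\tau$. Together with $(iii)$ this gives the following.

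\step{vi}{Each finite $\X_\tau$-subgroup of $S$ lies, for almost all $i$, in a $\tau$-Hall subgroup of $S_i$ that belongs to~$\X$.}

\step{vii}{If $\{2,3\}\nsubseteq\pi$, then \eqref{goal} holds.}

First we exclude the case where $S$ has type ${}^2G_2$ and $\pi\cap\pi(S)=\{2,7\}$. There a Sylow $2$-subgroup $E\cong2^3$ is self-centralizing, $N_S(E)\cong2^3{:}7{:}3$, and finite $7$-subgroups are cyclic. If $D$ is a finite $\pi$-subgroup containing $2^3{:}7$, then $E\le D'$ centralizes $O_7(D)$. So $O_7(D)=1$, $O_2(D)=E$ and $D=2^3{:}7$. By $(i)$, all $\X$-maximal subgroups of $S$ are of this form. This is impossible, since ${}^2G_2(3)$ contains a dihedral group of order~$14$.

Put $r=\min(\pi\cap\pi(S))$. By $(vi)$ and Lemma~\ref{hall}(a), every finite $\X$-subgroup of $S$ has a normal abelian $r$-complement. Hence so does every $\X$-subgroup. Let $r\in\tau$ and $\rho=\tau\setminus\{r\}$. For each $\X$-maximal $H\le S$, the group $O_\rho(H)$ is abelian. By $(iii)$ it meets almost all $S_i$ in $\rho$-Hall subgroups.

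Fix one such subgroup~$H_0$. As $O_\rho(H_0)$ is diagonalizable, the set $\mathcal C=\{C_S(Y)\mid Y\le O_\rho(H_0)\}$ is finite. For $C\in\mathcal C$ put $Y_C=O_\rho(Z(C))$, so that $C=C_S(Y_C)$. Let $P$ be the union of nested Sylow $r$-subgroups of the groups $N_{S_i}(C)$. Then $Y_CP$ lies in an $\X$-maximal subgroup $H$ of $S$, and $O_\rho(H)$ is a $P$-invariant subgroup of~$C$. Therefore, for almost all $i$ and all $C\in\mathcal C$, every $r$-subgroup of $N_{S_i}(C)$ normalizes a $\rho$-Hall subgroup of $S_i$ contained in~$C$.

Take such a large $i$, put $O=O_\rho(H_0)\cap S_i$, and let $B=Y\rtimes R$ be an $\X_\tau$-subgroup of $S_i$, with $Y$ a $\rho$-group and $R$ an $r$-group. By Wielandt's theorem we may assume $Y\le O$. Then $R$ normalizes a $\rho$-Hall subgroup of $S_i$ that centralizes $Y$, and hence contains~$Y$. This Hall subgroup is conjugate to $O$, so $B$ is conjugate into $N_{S_i}(O)$. By Sylow's theorem, $B$ is conjugate into the product of $O$ and a fixed Sylow $r$-subgroup of $N_{S_i}(O)$.

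\step{viii}{If $2,3\in\pi$, then $|S_i|_\tau$ is bounded as $i$ grows.}

Suppose not, and let $W$ be the Weyl group of the ambient algebraic group. By $(vi)$ and Lemma~\ref{hall}(b), every finite $\{2,3\}$-subgroup of $S$ is an extension of an abelian group by a subgroup of~$W$. In types $A_2$ and ${}^2A_2$ this fails for $\SL_2(3)$.

In the other types, $S$ contains a quotient $B$ of $\SL_2(3)^m$ by a central subgroup, with $m$ as in the table. This follows from \cite[Lemma 2.33]{GRV}, and from the subgroups of type $A_1A_1$ in $G_2$ and ${}^3D_4$ and of type $D_4$ in~$F_4$. In the third column of types, $l\ge3$.
$$
\begin{array}{c|cccccccc}
\text{type}&A^\pm_{n-1}&C_l&B_l,\,D^\pm_l&G_2,\,{}^3D_4&F_4&E^\pm_6&E_7&E_8\\ \hline
m&[n/2]&l&2[(l-1)/2]&2&4&4&7&8\\
3\text{-rank of }W&[n/3]&[l/3]&[l/3]&1&2&3&3&4
\end{array}
$$
Abelian normal subgroups of $B$ are $2$-groups, so $W$ would have $3$-rank at least~$m$. The table shows that it does not.

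\step{ix}{If $2,3\in\pi$, then \eqref{goal} holds.}

By $(viii)$, $|S_i|_\tau$ has a constant value $e$ for large~$i$. Let $\Xi$ be the set of $S$-classes of $\X$-subgroups of order $e$, and let $\Xi_i$ be the corresponding set for~$S_i$. For large $i$, the map $\Xi_i\to\Xi$ is injective by Lemma~\ref{descent}. Since $|\Xi_i|\le9$, it is bijective for large~$i$.

Choose a finite subgroup $\Gamma\le N_G(S)$ inducing the same group on $\Xi$ as $N_G(S)$. It normalizes almost all~$S_i$. A Sylow $2$- or $3$-subgroup of $\Gamma$ lies in an $\X$-maximal subgroup $H$ of~$G$. By $(iii)$ and $\tau$-separability, $H\cap S$ has exactly one class of subgroups of order~$e$. So the Sylow subgroup fixes a point of~$\Xi$. By Lemma~\ref{fixedclass}, $N_G(S)$ fixes the class of some $\X$-subgroup $D$ of order~$e$.

By $(i)$, every $\X$-maximal subgroup of $S$ contains a conjugate of~$D$. By $\tau$-separability again, every finite $\X_\tau$-subgroup of $S$ is $S$-conjugate into~$D$. Lemma~\ref{descent} now gives $S_i\in\D_{\X_\tau}$ for almost all~$i$.

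\medskip
Steps $(ii)$, $(v)$, $(vii)$ and $(ix)$ prove Proposition~\ref{simple}.\qed

\section{Proofs of Theorems \ref{T1} and \ref{T2} and of the Corollaries}

\subsection{Proof of Theorem \ref{T2}}

By Lemma~\ref{sparse}, it suffices to prove the theorem for sparse~$G$. By Lemma~\ref{lift}, all quotients of $G$ are sparse, and each of their $\X$-maximal subgroups is the image of an $\X$-maximal subgroup of~$G$.

$(iii)\Rightarrow(i)$. Take the characteristic series of $N$ from Lemma~\ref{char}. By Lemma~\ref{red}, each factor is reducing in the corresponding quotient of~$G$. So $N$ is reducing.

$(i)\Rightarrow(iii)$. By Theorem~\ref{T3} and Lemma~\ref{char}, $N$ has a finite $G$-invariant series whose factors are $\X$-groups, $\pi'$-groups, or chief factors of $G$ as in Proposition~\ref{simple}. Let $V$ be its first term, and let $H$ be $\X$-maximal in~$G$. There is an $\X$-maximal $H'\le G$ such that $H'V/V$ is $\X$-maximal and contains $HV/V$. By $(i)$ we have $HN=H'N$, so $H$ and $H'$ are conjugate. Thus $HV/V$ is $\X$-maximal. The bijection in $(i)$ therefore factors through a surjection onto the set of classes for $G/V$. Hence the Reduktionssatz holds for both $(G,V)$ and $(G/V,N/V)$. Proposition~\ref{simple} and induction give~$(iii)$.

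Applying $(i)\Leftrightarrow(iii)$ to the pair $(N,N)$ gives $(ii)\Leftrightarrow(iii)$.

Finally, choosing lifts gives an injection from the classes of $\X$-maximal subgroups of $G/N$ to those of~$G$. If $\kk_\X(G)=\kk_\X(G/N)$ is finite, it is a bijection, and $(i)$ holds.\qed

\subsection{Proof of Theorem \ref{T1}}

For $(i)\Rightarrow(ii)$, take $G=A$. If $(iii)$ holds, then $A$ is reducing in itself by Lemma~\ref{red}(a), and $(ii)$ follows.

Assume~$(ii)$. We first find a {\it characteristic} series as in~$(iii)$. If $|A|<2^{\aleph_0}$, then $A$ has at most $|A|$ $\X$-maximal subgroups, so it is sparse. Theorem~\ref{T2} and Lemma~\ref{char} give the series, and Lemmas \ref{lift} and~\ref{red}(b) give tameness. If $A$ is linear, its largest unipotent normal subgroup $U$ is characteristic and tame, and is an $\X$-group or a $\pi'$-group. So $U$ is reducing and $A/U$ is a countable $\D_\X$-group, to which the previous case applies. This proves~$(iii)$.

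Now let $A\trianglelefteq G$ have finite index. The terms $A_j$ of this series are normal in~$G$. Each $\X$-subgroup $Q$ of $G/A_j$ is generated by $Q\cap(A/A_j)$ and finitely many further elements. So a factor that is tame in $A/A_j$ is tame in $G/A_j$. By Lemma~\ref{red}(a), $A$ is reducing in $G$, and $(i)$ follows.\qed

\subsection{Proofs of Corollaries \ref{C1} and \ref{C2}}

Let $G\in\D_\X$ and $|G|<2^{\aleph_0}$. Then $G$ has a series as in Theorem~\ref{T2}$(iii)$, and so does every normal subgroup~$N$. By Theorem~\ref{T2}, $N\in\D_\X$ and $\kk_\X(G/N)=\kk_\X(G)=1$. The converse in Corollary~\ref{C1} is the implication $(ii)\Rightarrow(i)$ of Theorem~\ref{T1}.

Corollary~\ref{C2} follows from the equivalence $(ii)\Leftrightarrow(iii)$ of Theorem~\ref{T1}, since $\pi'$-groups and linear groups are tame in themselves.\qed

\end{document}
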